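\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[top=3.5cm, bottom=2.5cm, outer=2.5cm, inner=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}
\newcommand{\bnd}{\mathbf{bnd}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hl}{\underline{h}}
\newcommand{\wm}{\widehat{\mu}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Entropy of transformed random walks without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_\tau$ be the transform of a generating probability measure $\mu$ on a finitely generated group by a randomized Markov stopping time $\tau$. We prove that if $\mu_\tau$ has finite entropy, then it has the same Poisson boundary as $\mu$, and the Abramov-type formula $h(\mu_\tau)=\e(\tau)h(\mu)$ holds with no condition on $\tau$. We determine all countable groups with this property. For arbitrary groups and measures, we find the exact condition on the tail of $\tau$ which guarantees the formula, and the exact condition on the distribution of $\tau$ which guarantees that the boundary is preserved.
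\end{abstract}

\maketitle

\section*{Introduction}

The asymptotic entropy $h(\mu)$ of a random walk $(G,\mu)$ on a countable group was introduced by Avez \cite{A72}. It measures how much information the Poisson boundary carries about one step of the walk, and it vanishes precisely when this boundary is trivial \cite{De80,KV83}.

\medskip

Observing the walk along the iterates of a randomized Markov stopping time $\tau$ produces a new random walk $(G,\mu_\tau)$. Forghani \cite{F17} showed that if $\mu$ has finite entropy and $\tau$ has finite expectation, then
\begin{equation}\label{abra}
h(\mu_\tau)=\e(\tau)h(\mu).
\end{equation}
This counterpart of Abramov's formula \cite{Ab59} contains earlier results on convex combinations of convolution powers \cite{K83} and on subgroups of finite index \cite{HLT14}. We study it without the assumption on the expectation, using the convention $\infty\cdot0=0$.

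The argument of \cite{F17} relies on the coincidence of the Poisson boundaries of $\mu$ and $\mu_\tau$. The following is known about this question.
\begin{enumerate}
\item[(i)] Forghani and Kaimanovich \cite{FK} (see also \cite{F15}) obtain the coincidence for stopping times with a finite logarithmic moment, by lifting the walk to a free semigroup. For generating measures on free semigroups, Forghani and Tiozzo \cite{FT19} identify the boundary as soon as the word length has finite entropy.
\item[(ii)] Chawla and Frisch \cite{CF25} showed that the coincidence fails in general: on any group with an ICC quotient a stopping time can enlarge the boundary. They also pointed out that the lifting argument breaks down when the lifted measure is not generating. They expect their construction always to produce measures of infinite entropy.
\item[(iii)] Zhang \cite{Z26} reproved (\ref{abra}) and the coincidence for generating measures, when $\mu$ has finite entropy and $\e(\tau)<\infty$. He showed that, for generating measures of finite entropy, the boundary can grow only if $h(\mu)=0$ and $\e(\tau)=\infty$, and that this does happen on locally finite groups with an ICC quotient. The case of finitely generated groups was left open.
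\end{enumerate}

\medskip

The purpose of this article is to find the range of validity of (\ref{abra}). For generating measures on a finitely generated group, the formula holds and the boundary is preserved for \emph{every} stopping time such that $\mu_\tau$ has finite entropy (Theorem~\ref{main}). This settles the case left open in (iii) and confirms the expectation in (ii) for these groups. The same theorem lists the countable groups on which this statement fails.

For arbitrary $G$, $\mu$ and $\tau$ we prove that
$$
\e(\tau)h(\mu)\leq h(\mu_\tau)\leq\e(\tau)h(\mu)+\hl(\theta),
$$
where $\theta$ is the distribution of $\tau$ and $\hl(\theta)$ is a lower entropy of the random walk $(\Z,\theta)$. All stopping times with distribution $\theta$ preserve the boundary if and only if $\hl(\theta)=0$ (Theorem~\ref{law}). Finally, a series test decides which bounds on the tail of $\tau$ imply (\ref{abra}) (Theorem~\ref{tail}). For instance,
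$$
\p(\tau>t)=o\Big(\frac{\log\log\log t}{\log t}\Big)
$$
is sufficient, and here $o$ cannot be replaced by $O$, even for measures of finite entropy.

\medskip

The proof has three steps. First, we attach the clock to the transformed walk and measure how atypical the resulting space-time position is for the original walk. The growth rate of this quantity dominates the information gained at infinity (Lemma~\ref{growth}). Second, this growth rate is bounded by $\hl(\theta)$. Third, on a group of at least cubic growth, finite entropy of $\mu_\tau$ forces $\e\log\tau<\infty$ (Lemma~\ref{logmoment}). The idea that the entropy of the clock should control the boundary comes from \cite{FK,FT19}, but we use neither their results nor a lift to a free semigroup. The examples proving sharpness are constructed in Section~\ref{sharp}.

\section{Preliminaries}

In this section we fix notation and collect the standard facts about boundaries which will be used below.

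\subsection{Random walks on groups}
Let $\mu$ be a probability measure on a countable group $G$ with identity $e$. We call $\mu$ \emph{generating} if its support generates $G$ as a group; this is assumed only where stated. Let $h_1,\omega_1,h_2,\omega_2,\dots$ be independent, where the increments $h_i$ have distribution $\mu$ and the $\omega_i$ are uniform on $[0,1]$. The sample path $\x=(x_t)$ is given by $x_0=e$ and $x_t=h_1\cdots h_t$. We denote by $\A_t$ the $\sigma$-algebra generated by $(h_i,\omega_i)_{i\le t}$, and by $U$ the shift of the sequence $(h_i,\omega_i)$. A \emph{randomized Markov stopping time}, or briefly a \emph{stopping time}, is an almost surely finite stopping time $\tau\geq1$ of the filtration $(\A_t)$. All $\sigma$-algebras are considered mod~0.

\subsection{Poisson boundary}
Let $(\Gamma,\nu)$ be the Poisson boundary of $(G,\mu)$ and $\bnd$ the boundary map. For a walk issued from the identity, $\bnd(\x)$ generates the tail $\sigma$-algebra
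$$
\B=\bigcap_t\sigma(x_t,x_{t+1},\dots),
$$
and the bounded $\B$-measurable random variables are the limits $\lim_tf(x_t)$ of bounded $\mu$-harmonic functions $f$; see \cite{De80,KV83,K92}. For $g$ in the semigroup generated by $\supp\mu$, define the random variable
$$
K(g)=\frac{dg\nu}{d\nu}(\bnd(\x)).
$$
If $\sigma$ is a stopping time, then the conditional distribution of $\bnd(\x)$ given $\A_\sigma$ is $x_\sigma\nu$. Hence, if $\zeta$ is an $\A_\sigma$-measurable variable with countably many values, and $x_\sigma=g$ on $\{\zeta=a\}$, then
\begin{equation}\label{bayes}
\p(\zeta=a\mid\B)=\p(\zeta=a)K(g).
\end{equation}
In particular $K(x_\sigma)>0$ almost surely. Apply the reverse martingale theorem to $\p(x_s=g\mid x_t,x_{t+1},\dots)$. It shows that almost surely, simultaneously for all $(g,s)$ with $\mu^{*s}(g)>0$,
\begin{equation}\label{ratio}
\lim_{t\to\infty}\frac{\mu^{*(t-s)}(g^{-1}x_t)}{\mu^{*t}(x_t)}=K(g).
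\end{equation}
Telescoping these ratios gives
\begin{equation}\label{cocycle}
\log K(x_t)=\sum_{s=0}^{t-1}\varphi\circ U^s,\qquad\text{where }\varphi=\log K(x_1).
\end{equation}

\subsection{Transformed random walks}
Let $\tau$ be a stopping time with distribution $\theta$. Put
$$
S=U^\tau,\qquad \tau_n=\sum_{k=0}^{n-1}\tau\circ S^k,\qquad y_n=x_{\tau_n},\qquad z_n=(y_n,\tau_n).
$$
The times $\tau_n$ cut the sequence $(h_i,\omega_i)$ into independent identically distributed blocks, and $S$ shifts these blocks. Thus $S$ is measure preserving and ergodic. The sequences $(\tau_n)$, $(y_n)$ and $(z_n)$ are random walks on $\Z$, $G$ and $G\times\Z$. Their step distributions are denoted by $\theta$, $\mu_\tau$ and $\rho$, respectively.

Let $\B_\tau$ and $\B^+$ be the tail $\sigma$-algebras of $(y_n)$ and $(z_n)$. Since $\lim f(x_t)=\lim f(y_n)$ for every bounded $\mu$-harmonic function $f$, we have
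$$
\B\subset\B_\tau\subset\B^+.
$$
We say that $\tau$ \emph{preserves the boundary} if $\B_\tau=\B$. Equivalently, the natural map from the Poisson boundary of $\mu_\tau$ onto that of $\mu$ is an isomorphism.

\section{Entropy of transformed measures}

In this section we state the results and prove their positive parts, together with the classification of groups.

\subsection{Asymptotic entropy of a random walk}
For a random variable $\zeta$ with countably many values and $\sigma$-algebras $\C\subset\C'$, the conditional mutual information is
$$
I(\zeta;\C'\mid\C)=\e\bigg(\log\frac{\p(\zeta=a\mid\C')}{\p(\zeta=a\mid\C)}\bigg|_{a=\zeta}\bigg).
$$
This is an average of Kullback--Leibler divergences. The negative part of the integrand is integrable, the value lies in $[0,\infty]$, and it vanishes if and only if $\zeta$ and $\C'$ are conditionally independent given $\C$. For trivial $\C$ we write $I(\zeta;\C')$. This quantity does not decrease when $\zeta$ is refined or $\C'$ is enlarged.

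Let $H(\mu)=-\sum_g\mu(g)\log\mu(g)$, and define
$$
h(\mu)=I(x_1;\B)=\e\log K(x_1).
$$
If $H(\mu)<\infty$, then $h(\mu)$ is the usual \emph{asymptotic entropy} $\lim H(\mu^{*n})/n$, and it is positive if and only if $\B$ is non-trivial \cite{De80,KV83}. If $H(\mu)=\infty$, we keep the above definition, so that $h(\mu)$ is the differential (Furstenberg) entropy of the Poisson boundary.

We also need the \emph{lower entropy} of $\theta$,
$$
\hl(\theta)=\liminf_{n\to\infty}\Big(-\frac1n\log\theta^{*n}(\tau_n)\Big)\in[0,\infty].
$$
It is almost surely constant by the Hewitt--Savage law, so it depends only on $\theta$.

\subsection{Main results}
A group is called ICC if it is non-trivial and all its conjugacy classes other than $\{e\}$ are infinite. We use the following consequence of Gromov's theorem, see \cite[Section~3]{W00}. A finitely generated group either has \emph{at least cubic growth}, that is, its balls of radius $r$ have at least $cr^3$ elements for some $c>0$, or it contains $\{e\}$, $\Z$ or $\Z^2$ as a subgroup of finite index. In the second case it has no ICC quotient, and all symmetric finitely supported random walks on it are recurrent.

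\begin{thm}\label{main}
Let $G$ be a finitely generated group or, more generally, a countable group which has a finitely generated subgroup of at least cubic growth or has no ICC quotient. Let $\mu$ be a generating measure on $G$, and let $\tau$ be any stopping time with $H(\mu_\tau)<\infty$. Then $\tau$ preserves the boundary, and
$$
h(\mu_\tau)=\e(\tau)h(\mu).
$$
On every other countable group there are a generating measure $\mu$ and a stopping time $\tau$ such that $H(\mu)$ and $H(\mu_\tau)$ are finite and $h(\mu)=0<h(\mu_\tau)$.
\end{thm}

In the next two theorems the group is an arbitrary countable group, the measures need not be generating, and their entropies may be infinite.

\begin{thm}\label{law}
Let $\theta$ be a probability measure on the positive integers.
\begin{enumerate}
\item[\upshape(i)] For every random walk $(G,\mu)$ and every stopping time $\tau$ with distribution $\theta$,
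$$
\e(\tau)h(\mu)\leq h(\mu_\tau)\leq\e(\tau)h(\mu)+\hl(\theta).
$$
If $\hl(\theta)=0$, then $\tau$ preserves the boundary and \textup{(\ref{abra})} holds. This is the case if $H(\theta)<\infty$ or $\e\log\tau<\infty$.
\item[\upshape(ii)] If $\hl(\theta)>0$, then some random walk on a free group has a stopping time with distribution $\theta$ which does not preserve the boundary.
\end{enumerate}
\end{thm}

\begin{thm}\label{tail}
Let $\psi:[1,\infty)\to[0,\infty)$ be non-increasing, and consider the condition
\begin{equation}\label{test}
\sum_{j\geq0}\exp\big(-C2^j\psi(2^j)\big)=\infty\quad\text{for every }C>0.
\end{equation}
\begin{enumerate}
\item[\upshape(i)] If \textup{(\ref{test})} holds, then for every random walk $(G,\mu)$, every stopping time with $\p(\log\tau>r)=O(\psi(r))$ preserves the boundary and satisfies \textup{(\ref{abra})}.
\item[\upshape(ii)] There is a random walk $(G,\mu)$ with $H(\mu)<\infty$ and $h(\mu)=0$ which has the following property. Whenever \textup{(\ref{test})} fails, it has a stopping time with $\p(\log\tau>r)=O(\psi(r))$, $H(\mu_\tau)<\infty$ and $h(\mu_\tau)>0$.
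\end{enumerate}
\end{thm}

Condition (\ref{test}) holds if $\psi(r)=o(r^{-1}\log\log r)$, and fails if $\psi(r)=r^{-1}\log\log r$ for large $r$. This gives the threshold mentioned in the Introduction.

\medskip

We begin by computing the information which the old boundary carries about one new step. For finite expectation this is an instance of Wald's identity; compare the formula for $\mu$-boundaries in \cite{F17}.

\begin{lem}\label{wald}
For every stopping time $\tau$, we have $I(y_1;\B)=\e\log K(y_1)=\e(\tau)h(\mu)$.
\end{lem}

\begin{proof}
By (\ref{bayes}), for every stopping time $\sigma$,
\begin{equation}\label{info}
I(x_\sigma;\B)=\e\log K(x_\sigma)=I\big((x_1,\dots,x_\sigma);\B\big).
\end{equation}
The event $\{\sigma>s\}$ is independent of $\varphi\circ U^s$, and $\e\varphi^-<\infty$. Summing the positive and negative parts in (\ref{cocycle}) separately, we get $\e\log K(x_\sigma)=\e(\sigma)h(\mu)$ whenever $\e(\sigma)<\infty$.

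Suppose that $\e(\tau)=\infty$. If $h(\mu)=0$, then $\varphi=0$ almost surely, and $K(y_1)=1$. If $h(\mu)>0$, then by (\ref{info}) and monotonicity, $I(y_1;\B)\geq\e(\tau\wedge t)h(\mu)$, which tends to infinity with $t$.
\end{proof}

Define the \emph{defect} of $\tau$ as $d=I(z_1;\B^+\mid\B)$. Let $K^+$ be the analogue of $K$ for the random walk $(z_n)$. Applying (\ref{bayes}) to both walks, we see that
$$
d=\e(D),\qquad\text{where }D=\log\frac{K^+(z_1)}{K(y_1)},
$$
and that $D^-$ is integrable.

\begin{lem}\label{defect}
We have $\e(\tau)h(\mu)\leq h(\mu_\tau)\leq\e(\tau)h(\mu)+d$. If $d=0$, then $\B=\B_\tau=\B^+$.
\end{lem}

\begin{proof}
By monotonicity,
$$
I(y_1;\B)\leq I(y_1;\B_\tau)\leq I(z_1;\B^+)=\e\log K^+(z_1)=\e\log K(y_1)+d.
$$
The second term is $h(\mu_\tau)$, so the inequalities follow from Lemma~\ref{wald}. Next, (\ref{bayes}) and (\ref{cocycle}) for both walks give
$$
I\big((z_1,\dots,z_n);\B^+\mid\B\big)=\e\log\frac{K^+(z_n)}{K(y_n)}=\e\sum_{k=0}^{n-1}D\circ S^k=nd.
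$$
If $d=0$, then, given $\B$, the $\sigma$-algebra $\B^+$ is independent of the whole sequence $(z_n)$, and hence of itself. Therefore $\B^+=\B$.
\end{proof}

The next lemma is the main estimate. Put $\wm(g,t)=\mu^{*t}(g)$ for $t\geq0$ and $\wm(g,t)=0$ for $t<0$. Clearly $\rho^{*n}\leq\wm$. Let
$$
L_n=\log\frac{\wm(z_n)}{\rho^{*n}(z_n)},\qquad n\geq0.
$$

\begin{lem}\label{growth}
Almost surely, $\liminf_nL_n/n\geq d$.
\end{lem}

\begin{proof}
Let $D_n=L_n-L_{n-1}\circ S$. Since $L_0=0$,
\begin{equation}\label{sum}
L_n=\sum_{k=0}^{n-1}D_{n-k}\circ S^k.
\end{equation}
As $z_{n-1}\circ S=z_1^{-1}z_n$, we have
$$
e^{D_n}=\frac{\rho^{*(n-1)}(z_1^{-1}z_n)}{\rho^{*n}(z_n)}\bigg/\frac{\wm(z_1^{-1}z_n)}{\wm(z_n)}.
$$
By (\ref{ratio}) for the walk $(z_n)$, the first ratio tends to $K^+(z_1)$. The second ratio is the one in (\ref{ratio}) with $(g,s)=z_1$ and $t=\tau_n$. Since (\ref{ratio}) holds almost surely along all integers $t$, it holds along this random subsequence, and the second ratio tends to $K(y_1)$. Thus $D_n\to D$ almost surely.

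To control the negative parts of $D_n$, fix $z=(g,t)$ with $\rho^{*n}(z)>0$. Given $z_n=z$, the probability of $z_1=w$ is $\rho(w)\rho^{*(n-1)}(w^{-1}z)/\rho^{*n}(z)$. Therefore, by the strong Markov property,
\begin{equation}\label{bridge}
\e(e^{-D_n}\mid z_n=z)\leq\sum_w\rho(w)\frac{\wm(w^{-1}z)}{\wm(z)}=\frac{\p(\tau\leq t,\ x_t=g)}{\mu^{*t}(g)}\leq1.
\end{equation}

Fix $M>0$ and let $\chi(u)=\max\{-M,\min\{u,M\}\}$. Since $u\geq\chi(u)-(-u-M)^+$, equality (\ref{sum}) gives
$$
L_n\geq\sum_{k=0}^{n-1}\chi(D_{n-k})\circ S^k-R_n,\qquad R_n=\sum_{k=0}^{n-1}(-D_{n-k}-M)^+\circ S^k.
$$
All but $N$ terms of the first sum are at least $f_N\circ S^k$, where $f_N=\inf_{l\geq N}\chi(D_l)$. Applying Birkhoff's theorem to $f_N$ and letting $N\to\infty$, we obtain
$$
\liminf_n\frac1n\sum_{k=0}^{n-1}\chi(D_{n-k})\circ S^k\geq\e\chi(D).
$$

For the remainder, fix $n$ and let $\C_k=\sigma(z_1,\dots,z_k,z_n)$. The variable $D_{n-k}\circ S^k$ is a function of $z_k^{-1}z_{k+1}$ and $z_k^{-1}z_n$, so it is $\C_{k+1}$-measurable. These two increments are jointly independent of $(z_1,\dots,z_k)$, so (\ref{bridge}) yields
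$$
\e\big(\exp(-D_{n-k}\circ S^k)\mid\C_k\big)\leq1.
$$
Using $\exp((-u-M)^+)\leq1+e^{-M}e^{-u}$ and conditioning successively on $\C_{n-1},\dots,\C_0$, we get
$$
\e(e^{R_n})\leq(1+e^{-M})^n\leq\exp(ne^{-M}).
$$
By Markov's inequality and the Borel--Cantelli lemma, almost surely $R_n\leq ne^{-M}+2\log n$ for all large $n$. Hence $\liminf L_n/n\geq\e\chi(D)-e^{-M}$. As $D^-$ is integrable, the right-hand side tends to $d$ when $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{law}(i)}
We have
$$
\e\big(e^{L_n}\theta^{*n}(\tau_n)\big)\leq\sum_{g,t}\mu^{*t}(g)\theta^{*n}(t)=1.
$$
By the Borel--Cantelli lemma, almost surely $L_n\leq-\log\theta^{*n}(\tau_n)+2\log n$ for all large $n$. Lemma~\ref{growth} now gives $d\leq\hl(\theta)$. Together with Lemma~\ref{defect}, this proves the inequalities and the claim for $\hl(\theta)=0$.

Random walks on $\Z$ have trivial boundary. So if $H(\theta)<\infty$, then Fatou's lemma gives $\hl(\theta)\leq\lim H(\theta^{*n})/n=0$. Further, $\e(\tau_n^{-2}/\theta^{*n}(\tau_n))\leq\sum_tt^{-2}$, and the same Borel--Cantelli argument shows that
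\begin{equation}\label{size}
\hl(\theta)\leq2\liminf_n\frac{\log\tau_n}{n}\quad\text{almost surely}.
\end{equation}
If $\e\log\tau<\infty$, then almost surely $\log(\tau\circ S^k)=o(k)$, whence $\log\tau_n=o(n)$ and $\hl(\theta)=0$. \qed

\subsection{Proof of Theorem~\ref{tail}(i)}
It is enough to show that $\hl(\theta)=0$. The argument is a simple case of the series criterion for partial maxima \cite{Kl85}. Fix a positive integer $C$, and let
$$
E_j=\{\log(\tau\circ S^i)\leq2^j\text{ for all }0\leq i<C2^j\},\qquad q_j=\p(E_j)=\big(1-\p(\log\tau>2^j)\big)^{C2^j}.
$$
Since $1-p\geq e^{-2p}$ for $0\le p\leq1/2$, condition (\ref{test}) implies that $\sum q_j=\infty$. For $k=j+l$ with $l\geq1$,
$$
\p(E_j\cap E_k)=q_jq_k^{1-2^{-l}}\leq q_j\big(3q_k+\exp(-2^{l-1})\big),
$$
as one sees by considering the cases $q_k\geq\exp(-2^l)$ and $q_k<\exp(-2^l)$. Therefore
$$
\sum_{j,k\leq N}\p(E_j\cap E_k)\leq3\Big(\sum_{j\leq N}q_j\Big)^2+O\Big(\sum_{j\leq N}q_j\Big).
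$$
By the Kochen--Stone lemma \cite{KS64}, infinitely many $E_j$ occur with probability at least $1/3$. On $E_j$ we have $\log\tau_n\leq n/C+\log n$ for $n=C2^j$. Since $\hl(\theta)$ is a constant, (\ref{size}) gives $\hl(\theta)\leq2/C$, and $C$ was arbitrary. \qed

\subsection{Proof of Theorem~\ref{main}}
We first show that a stopping time of a sufficiently transient walk cannot be long unless its endpoint has large entropy.

\begin{lem}\label{logmoment}
Suppose that $G$ has a finitely generated subgroup of at least cubic growth, and that $\mu$ is generating. There is a constant $C=C(\mu)$ such that, for every stopping time $\tau$,
$$
\e\log\tau\leq4H(\mu_\tau)+C.
$$
\end{lem}

\begin{proof}
Below $c$ and $C$ denote positive constants depending only on $\mu$. We claim that
\begin{equation}\label{green}
\sum_{s\geq t}\mu^{*s}(g)\leq Ct^{-1/2}\qquad\text{for all }g\in G\text{ and }t\geq1.
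\end{equation}
This is Varopoulos' estimate. Since $\mu$ is not assumed symmetric or aperiodic, we recall the argument, following \cite{CSC93}.

Choose a finite set $F\subset\supp\mu$ which generates a group of at least cubic growth. Let $u_r$ be the uniform measure on the ball of radius $r$ in this group with respect to $F\cup F^{-1}$. For a probability measure $f$ on $G$, put $\Delta(f)=\max_{a\in F}\|f*\delta_a-f\|_2$. Then
$$
\|f\|_2\leq\|f-f*u_r\|_2+\|u_r\|_2\leq r\Delta(f)+Cr^{-3/2}.
$$
Taking $r=\lceil(2C/\|f\|_2)^{2/3}\rceil$ gives $\Delta(f)\geq c\|f\|_2^{5/3}$. For the lazy measure $\eta=(\delta_e+\mu)/2$ it follows that
$$
\|f\|_2^2-\|f*\eta\|_2^2=\frac12\sum_{a,b}\eta(a)\eta(b)\|f*\delta_a-f*\delta_b\|_2^2\geq c\Delta(f)^2\geq c\|f\|_2^{10/3}.
$$
Thus $v_s=\|\eta^{*s}\|_2^2$ satisfies $v_s-v_{s+1}\geq cv_s^{5/3}$, so that $v_{s+1}^{-2/3}-v_s^{-2/3}\geq c$ and $v_s\leq Cs^{-3/2}$. By the Cauchy--Schwarz inequality, $\eta^{*s}(g)\leq Cs^{-3/2}$ for all $g$. Finally, $\sum_{s\geq k}\binom sk2^{-s}=2$ for every $k$, and therefore $\sum_{s\geq t}\eta^{*s}\geq2\sum_{k\geq t}\mu^{*k}$. This proves (\ref{green}).

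For an integer $r\geq1$, the set $V_r=\{g:\mu_\tau(g)\geq e^{-r}\}$ has at most $e^r$ elements. If $\tau\geq e^{4r}$ and $y_1\in V_r$, then the original walk visits $V_r$ at some time $s\geq e^{4r}$. By (\ref{green}),
$$
\p(\log\tau\geq4r)\leq\p(-\log\mu_\tau(y_1)>r)+Ce^re^{-2r}.
$$
Summation over $r$ proves the lemma.
\end{proof}

If $G$ has a finitely generated subgroup of at least cubic growth, the first claim of Theorem~\ref{main} follows from Lemma~\ref{logmoment} and Theorem~\ref{law}(i).

Suppose that $G$ has no ICC quotient, that is, $G$ is FC-hypercentral. This property passes to subgroups. By Jaworski's theorem \cite{J04}, every generating measure on a countable FC-hypercentral group has trivial Poisson boundary. Applying this to the subgroup generated by $\supp\mu_\tau$, we see that $\B_\tau$ is trivial. Hence so is $\B$, and both sides of (\ref{abra}) vanish. Every finitely generated group falls under one of these two cases.

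\medskip

It remains to consider a group $G=\{g_1,g_2,\dots\}$ which has an ICC quotient and no finitely generated subgroup of at least cubic growth. Here we extend the argument given for locally finite groups in \cite[Theorem~C]{Z26}. Let $\alpha_j=(\delta_{g_j}+\delta_{g_j^{-1}})/2$ and $\mu_1=\alpha_1$. Suppose that a symmetric finitely supported measure $\mu_j$ has been constructed. It is recurrent, so we can choose $T_j\geq T_{j-1}$ (with $T_0=1$) such that $\sum_{t\leq T_j}\mu_j^{*t}(e)\geq j$. Put
$$
\mu_{j+1}=(1-\varepsilon_j)\mu_j+\varepsilon_j\alpha_{j+1},\qquad\varepsilon_j=2^{-j-1}/T_j.
$$
The limit $\mu$ is symmetric and fully supported, and it has finite entropy because the weight of $\alpha_j$ is at most $2^{-j}$. Moreover, $\mu\geq(1-2^{-j}/T_j)\mu_j$, so $\sum_{t\leq T_j}\mu^{*t}(e)\geq j/2$. Thus $\mu$ is recurrent, and $h(\mu)=0$.

By \cite[Theorem~1]{FHTV19}, a countable group with an ICC quotient carries a measure $\mu'$ of finite entropy with non-trivial Poisson boundary. Use $\omega_1$ to draw an element with distribution $\mu'$, and let $\tau$ be the first positive time at which the walk visits this element. Then $\mu_\tau=\mu'$, and $h(\mu_\tau)>0$. \qed

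\section{Sharpness}\label{sharp}

In this section we construct the examples required by Theorems~\ref{law}(ii) and~\ref{tail}(ii).

\subsection{Proof of Theorem~\ref{law}(ii)}
Let $0<c<\hl(\theta)$. Note that $H(\theta)=\infty$ by part (i), so $\supp\theta$ is infinite. Let $G$ be the free group with basis $(\supp\theta)^2$, and let $\mu$ be the measure $\theta\otimes\theta$ on this basis. We write $h_t=(h_t^0,h_t^1)$. There are no cancellations, so $\B$ is generated by the infinite word $\boldsymbol h=(h_t)$, and $\tau_n$ is the length of $y_n$.

Fix $\delta>0$ so small that, for every $m$, at most $e^{cm/2}$ binary words of length $m$ have at most $2\delta m$ ones. Use $\omega_1$ to toss a coin $\epsilon$ which equals $1$ with probability $\delta$ and $0$ otherwise, and put
$$
\tau=h_1^{\epsilon}.
$$
This is a stopping time with distribution $\theta$. The coins $\epsilon\circ S^k$ are independent of each other and of $\boldsymbol h$.

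An integer $a\geq1$ and a binary word $(\epsilon_1,\dots,\epsilon_n)$ determine an \emph{itinerary}
$$
t_0=a,\qquad t_k=t_{k-1}+h_{t_{k-1}+1}^{\epsilon_k}\quad(1\le k\le n).
$$
For a fixed binary word its steps are independent with distribution $\theta$. Call the itinerary \emph{admissible} if
$$
\theta^{*k}(t_k-a)\leq e^{-ck}\quad\text{and}\quad\epsilon_1+\dots+\epsilon_k\leq2\delta k\qquad\text{for all }N\leq k\leq n.
$$
Here $N$ is chosen so large that the infinite \emph{random itinerary}, driven by independent tosses of our coin, is admissible with probability at least $0.9$. Initial parts of admissible itineraries are admissible. Let $V_a$ be the set of endpoints of all finite admissible itineraries from $a$. It is a function of $(h_t)_{t\geq2}$.

Let $b>a$, and let $\pi(a,b)$ be the probability that the random itinerary from $b$ is admissible and meets $V_a$. On this event, passing to the first common point, we find an admissible itinerary from $a$, with $m$ steps say, which meets the first $n$ steps of the random itinerary only at their common endpoint. Two such itineraries read disjoint sets of letters $h_t$. So, for fixed binary words, the probability of any given pair of such trajectories is the same as for two independent $\theta$-walks. At most $2^Ne^{cm/2}$ binary words of length $m$ can occur in an admissible itinerary. Hence
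$$
\pi(a,b)\leq2^N\sum_{m,n\geq0}e^{cm/2}\sum_t\theta^{*m}(t-a)\,\theta^{*n}(t-b),
$$
where the inner sum is restricted to those $t$ for which $\theta^{*m}(t-a)\leq e^{c(N-m)}$ and $\theta^{*n}(t-b)\leq e^{c(N-n)}$. The inner sum is at most $e^{c(N-\max\{m,n\})}$, and for fixed $m,n$ it tends to zero as $b-a\to\infty$. Since $\sum_{m,n}e^{cm/2-c\max\{m,n\}}<\infty$, dominated convergence allows us to choose $a<b$ in $\supp\theta$ with $\pi(a,b)\leq0.1$.

The event $E=\{\tau_n\in V_a\text{ for all large }n\}$ belongs to $\B_\tau$. Given $h_1=(a,b)$, the sequence $(\tau_n)_{n\geq1}$ is the random itinerary from $a$ if $\epsilon=0$, and from $b$ if $\epsilon=1$. Therefore
$$
\p(E\mid h_1=(a,b),\ \epsilon=0)\geq0.9,\qquad\p(E\mid h_1=(a,b),\ \epsilon=1)\leq0.2.
$$
If $E$ belonged to $\B$, these probabilities would be equal, because $\epsilon$ is independent of $\boldsymbol h$. Thus $\B_\tau\neq\B$. \qed

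\medskip

In this example both sides of (\ref{abra}) are infinite. We do not claim that (\ref{abra}) itself can fail for each individual distribution with $\hl(\theta)>0$. Its failure for every tail bound violating (\ref{test}) is the content of the next construction.

\subsection{Proof of Theorem~\ref{tail}(ii)}
As in \cite{FHTV19,EK23,CF25}, the boundary is made non-trivial by rare increments which protect the past of the walk. We need these increments to lie in finite subgroups which are as small as possible, so that the original walk hits them quickly.

\medskip

\emph{The original walk.} Let $\F_0\subset\F_1\subset\cdots$ be the finite fields with $|\F_j|=16^{2^j}$. Let $G_j$ be the group of affine maps $u\mapsto au+b$ with $a\in\F_j\setminus\{0\}$ and $b\in\F_j$, and let $G=\bigcup_jG_j$. Put $Q_j=|\F_j|^2$, so that $|G_j|\leq Q_j$ and $Q_{j+1}=Q_j^2$. Define
$$
\mu=c\sum_{j\geq0}Q_j^{-4}\,\mathrm{unif}(G_j),
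$$
where $c$ is the normalizing constant. Clearly $H(\mu)<\infty$. We have $\mu\geq cQ_j^{-5}$ on $G_j$, and $\mu(G\setminus G_j)\leq2cQ_j^{-8}$. Let $T_g$ be the first positive time at which the walk visits $g$. As long as the walk is in $G_j$, each step hits a given $g\in G_j$ with probability at least $cQ_j^{-5}$. So, uniformly in $g\in G_j$,
\begin{equation}\label{hit}
\p(T_g>Q_j^6)\leq2cQ_j^{-2}+\exp(-cQ_j)=O(Q_j^{-2}).
\end{equation}
Letting $j\to\infty$, we see that every $T_g$ is almost surely finite. Thus the walk is recurrent and $h(\mu)=0$.

\medskip

\emph{The new increments.} Let $s_0(u)=u+1$ and $s_j(u)=\lambda_ju$ for $j\geq1$, where $\lambda_j\in\F_j\setminus\{0\}$ will be chosen shortly. For a finite word $w=(i_1,\dots,i_n)$ in the alphabet $\{0,1,2,\dots\}$, put
$$
|w|=\sum_{k=1}^n(i_k+1),\qquad s_w=s_{i_1}\circ\dots\circ s_{i_n},\qquad\beta(w)=s_w(0).
$$
For a finite or infinite word $w$, denote by $w^{[j]}$ its longest prefix with all letters at most $j$. Let $W_j$ be the set of words $w$ with all letters at most $j$ and $|w|\leq2^j$. Counting compositions of integers gives $|W_j|\leq2^{2^j}$.

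Suppose that $\lambda_1,\dots,\lambda_{j-1}$ have been chosen. For $w\in W_j$, the value $\beta(w)$ is a polynomial in $\lambda_j$ over $\F_{j-1}$, of degree at most $2^j$, with constant term $\beta(w^{[j-1]})$. Two such polynomials with different constant terms agree at no more than $2^j$ points. Since $2^j4^{2^j}<|\F_j|-1$, we can choose $\lambda_j\neq0$ so that
\begin{equation}\label{decode}
w,w'\in W_j\ \text{ and }\ \beta(w)=\beta(w')\quad\Longrightarrow\quad\beta(w^{[j-1]})=\beta(w'^{[j-1]}).
\end{equation}

\medskip

\emph{The stopping time.} Suppose that the series in (\ref{test}) converges for some $C$. Then $\psi>0$ and $2^j\psi(2^j)\to\infty$. Use $\omega_1$ to draw an integer $J\geq0$ with
$$
\p(J>j)=p_j=\min\big\{2^{10}C\psi(2^{j+7}),\ 2^{-(j+1)/2}\big\},\qquad j\geq0.
$$
The variable $J$ is unbounded, $\p(J=0)>0$, and $\e(J)<3$. Put $\tau=T_{s_J}$. Then $\mu_\tau$ is the distribution of $s_J$, and $H(\mu_\tau)<\infty$ because $J$ has finite mean. Let $2^{j+6}\leq r<2^{j+7}$. Since $\log Q_j^6<2^{j+6}$, inequality (\ref{hit}) gives
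$$
\p(\log\tau>r)\leq p_j+O(Q_j^{-2})=O(\psi(2^{j+7}))=O(\psi(r)).
$$

\medskip

\emph{The boundary of $\mu_\tau$.} Let $\boldsymbol w$ be an infinite word whose letters are independent copies of $J$. The $\mu_\tau$-walk can be realized as $s_w$, where $w$ runs over the prefixes of $\boldsymbol w$. For $j\geq3$, the probability that $\boldsymbol w^{[j]}$ has at least $2^{j-3}$ letters is
$$
(1-p_j)^{2^{j-3}}\leq\exp\big(-C2^{j+7}\psi(2^{j+7})\big)+\exp\big(-2^{(j-7)/2}\big),
$$
which is summable. As $\e(J+1)<4$, the Borel--Cantelli lemma and the law of large numbers show that almost surely $|\boldsymbol w^{[j]}|\leq2^{j-1}$ for all large $j$. We can therefore fix $k\geq4$ with $\p(J=k)>0$ such that the set
$$
\Omega=\{\boldsymbol w:\ |\boldsymbol w^{[j]}|\leq2^{j-1}\text{ for all }j\geq k\}
$$
has positive probability. Let $\Omega_0$ and $\Omega_1$ be obtained by prefixing the words of $\Omega$ with $(k)$ and with $(0,k)$, respectively. Both sets have positive probability. Since $k+2\leq2^{k-1}$, every prefix $w$ of a word in $\Omega_0\cup\Omega_1$ satisfies $w^{[j]}\in W_j$ for all $j\geq1$.

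Let $w$ and $w'$ be non-empty prefixes of words in $\Omega_0$ and $\Omega_1$, respectively, and suppose that $s_w=s_{w'}$. Then $\beta(w^{[j]})=\beta(w'^{[j]})$ for large $j$. By (\ref{decode}) and descending induction, the same holds for $j=0$. This is impossible: the word $w^{[0]}$ is empty and $w'^{[0]}=(0)$, so the two values are $0$ and $1$.

Let $V$ be the set of all $s_w$, where $w$ is a non-empty prefix of a word in $\Omega_0$. The tail event that the $\mu_\tau$-walk eventually stays in $V$ contains $\Omega_0$ and is disjoint from $\Omega_1$. Hence the Poisson boundary of $\mu_\tau$ is non-trivial, and $h(\mu_\tau)>0$. \qed

\end{document}
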